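\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathfrak H}\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fu}{\mathfrak u}\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\be}{\mathbf e}\newcommand{\bff}{\mathbf f}\newcommand{\bh}{\mathbf h}
\newcommand{\on}{\operatorname}
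\newcommand{\ad}{\on{ad}}\newcommand{\Ad}{\on{Ad}}
\newcommand{\SL}{\on{SL}}\newcommand{\PSL}{\on{PSL}}
\newcommand{\trdeg}{\on{trdeg}}

\begin{document}

\title{Functional equations of elliptic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebraic and differential equations which link elliptic
multiple zeta values taken at several arguments. Apart from Enriquez's
differential system, modularity, and the relations with constant coefficients
at a single argument, the only ones are the Hecke relations of Eichler
integrals of Eisenstein series. We also prove a sharp Ax--Schanuel inequality
for these functions.
\end{abstract}

\maketitle

\section*{Introduction}

Elliptic multiple zeta values are holomorphic functions
$I(w_1,\ldots,w_n;\tau)$, $w_i\geq0$, on the upper half-plane $\HH$. Enriquez
introduced them in \cite{En2} as the coefficients of the elliptic associator of
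\cite{CEE,En1}. The main theorem of \cite{En2} states that their generating
series satisfy the differential system
\begin{equation}\label{system}
\begin{split}
2\pi i\,\partial_\tau I_{x_1,\ldots,x_n}
={}&\tilde\wp_\tau(x_1)I_{x_2,\ldots,x_n}-\tilde\wp_\tau(x_n)I_{x_1,\ldots,x_{n-1}}\\
&+\sum_{i=1}^{n-1}\big(\wp_\tau(x_{i+1})-\wp_\tau(x_i)\big)
I_{x_1,\ldots,x_i+x_{i+1},\ldots,x_n},
\end{split}
\end{equation}
where $\wp_\tau$ is the Weierstrass function and $\tilde\wp_\tau=\wp_\tau+G_2(\tau)$.

This system was later extended to integrals with poles at torsion points
(\cite{BMRS}) and to integrals with a Koba--Nielsen factor (\cite{MS}). It has
also become the main tool for studying relations, because it expresses elliptic
multiple zeta values through iterated integrals of Eisenstein series
(\cite{BMS}). These integrals are linearly independent over $\CC$ (\cite{LMS}),
and even over the ring of quasimodular forms (\cite{M2}). In this way the
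dimensions of the spaces of elliptic multiple zeta values have been found in
length two (\cite{M1}), and recently in length three (\cite{CLZ,Ka}). In these
works on relations, all functions are taken at the same argument $\tau$, and the
coefficients are constants or quasimodular forms.

Our aim is to prove that (\ref{system}) is complete when both restrictions are
removed, up to one explicit family of additional equations. Let $B_s$ be the
Bernoulli numbers, with $B_1=-1/2$. For $w,n\geq1$ with $w+n$ even, put
\begin{equation}\label{def:E}
E_{w,n}(\tau):=\sum_{s=0}^n\frac{B_{n-s}}{(n-s)!}\,
I(\underbrace{0,\ldots,0}_s,w;\tau).
\end{equation}
For each prime $p$ one has the \emph{Hecke relation}
\begin{equation}\label{hecke}
p^{w-n-1}E_{w,n}(p\tau)+\frac1p\sum_{s=0}^{p-1}E_{w,n}\Big(\frac{\tau+s}p\Big)
=(p^{w-1}+p^{-n})E_{w,n}(\tau).
\end{equation}
Let $K$ be any differential field of meromorphic functions, and consider
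arguments in $K$ whose $j$-invariants are transcendental over $K$. We show that
\emph{every algebraic differential equation over $K$ between elliptic multiple
zeta values at these arguments follows from the system (\ref{system}),
modularity, the relations with constant coefficients at one argument, and the
Hecke relations (\ref{hecke})}. Eisenstein series are allowed among the
coefficients. The precise statement is Theorem \ref{thm:relations}, together
with Remark \ref{rem:complete}. For example, the functions $I(0,3,5;a\tau+b)$,
with $a\in\QQ_{>0}$ and $b\in\QQ/\ZZ$, are algebraically independent over the
field of meromorphic functions on $\CC$.

Section 1 recalls the Lie-theoretic form of (\ref{system}), which involves a
Lie algebra $\fu$ of derivations. In Section 2 we study the translates of an
Eisenstein series under $\tau\mapsto a\tau+b$. Their linear relations are the
Hecke relations, whereas their products in two independent variables satisfy no
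relation.

Section 3 uses this to compute the monodromy of the system at several
arguments, along any algebraic variety on which these arguments are not
constant. The key point is that isogenous copies of the system become independent
as soon as one passes from $\fu$ to $[\fu,\fu]$ (Proposition \ref{prop:l}).
Section 4 turns this computation into a lower bound for transcendence degrees.

The main results are deduced in Section 5. Besides Theorem
\ref{thm:relations}, we obtain an Ax--Schanuel inequality for elliptic multiple
zeta values and exponentials (Theorem \ref{thm:AS}). It holds for arbitrary
nonconstant holomorphic arguments, and it is an equality when the arguments are
algebraic functions.

Let us finally describe the links with work on functional transcendence. The
method of Section 4 is that of Ax (\cite{Ax}), in the form given to it by
Bl\'azquez-Sanz, Casale, Freitag and Nagloo (\cite{BCFN}). That paper and
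\cite{BT,Ch,GK} prove general Ax--Schanuel theorems in terms of monodromy groups
or of special subvarieties. What is added here is the determination of these
groups for the system (\ref{system}), and the resulting list of relations. The
parts of our theorems which involve only $G_2,G_4,G_6$ are known from
\cite{PT,FS}. The linear independence of iterated integrals of modular forms of
higher level is treated in \cite{BDM}. We do not determine the relations with
constant coefficients at one argument. They enter our formulas through
the graded dimensions of $[\fu,\fu]$, which can be computed by linear algebra
but for which we give no closed formula.

\section{Preliminaries: the differential system}

In this section we fix notation and express elliptic multiple zeta values
through a fundamental solution of (\ref{system}).

\subsection{Elliptic multiple zeta values}

Put $\kappa:=2\pi i$ and $q:=e^{\kappa\tau}$. The letter $k$ always denotes an
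even integer $\geq2$, and
$$
G_k(\tau)=2\zeta(k)+\frac{2\kappa^k}{(k-1)!}\sum_{m,n\geq1}n^{k-1}q^{mn}.
$$
Let $j$ be the modular invariant and $\Delta$ the discriminant. We fix a branch
of $\log\Delta$ on $\HH$; then $G_2=-\frac\kappa{12}(\log\Delta)'$. The field
$\CC(G_2,G_4,G_6)$ is stable under $d/d\tau$, contains $j$, $\Delta$ and all the
$G_k$, and is algebraic over $\CC(j,j',j'')$. By the modular equations,
$G_k(g\tau)$ is therefore algebraic over $\CC(\tau,G_2,G_4,G_6)$ for each
$g\in\on{GL}_2^+(\QQ)$.

For $0<z<1$, define $g^{(w)}(z,\tau)$ by expanding the Kronecker function at $x=0$:
\begin{equation}\label{kronecker}
\sum_{w\geq0}g^{(w)}(z,\tau)x^{w-1}
=\pi\cot\pi z+\pi\cot\pi x+4\pi\sum_{m,m'\geq1}q^{mm'}\sin2\pi(mz+m'x).
\end{equation}
Thus $g^{(0)}=1$. One sets
$$
I(w_1,\ldots,w_n;\tau):=\int_{0<z_1<\cdots<z_n<1}\ \prod_i g^{(w_i)}(z_i,\tau)\,dz_i.
$$
A divergent integral is cut off at $\epsilon$ and $1-\epsilon$ and replaced by
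the constant term of its expansion in $\log\epsilon$. The function
$I(w_1,\ldots,w_n;\tau)$ is the coefficient of $\prod x_i^{w_i-1}$ in
$I_{x_1,\ldots,x_n}(\tau)$, and it is $1$-periodic. We call
$w_1+\cdots+w_n+n-1$ its \emph{degree}. Let $\cA$ be the $\CC$-algebra generated
by these functions, and $\cA_D$ the subalgebra generated by those of degree
$\leq D$.

\subsection{The Lie algebra $\fu$}

Let $\mathfrak d$ be the Lie algebra of those derivations of the free complex
Lie algebra on $x,y$ which kill $[x,y]$. It is graded by total degree. Its part
of degree zero is $\fsl_2$, with standard basis
$$
\be:(x,y)\mapsto(0,-x),\qquad \bh:(x,y)\mapsto(x,-y),\qquad \bff:(x,y)\mapsto(-y,0).
$$
The centralizers of $x$ and $y$ are $\CC x$ and $\CC y$. Hence an element of
$\mathfrak d$ of positive degree is determined by its value on $x$, and also by
its value on $y$.

Put $y_w:=(\ad x)^w(y)$. There is an element $\delta_{k-2}\in\mathfrak d$ of
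degree $k$ with $\delta_{k-2}(x)=y_k$. The element $\delta_0=-\ad[x,y]$ is
central. By \cite[Sections 2 and 4]{En2}, the system (\ref{system}) says that
the series
$$
\mathbf I(\tau):=\sum_{n\geq0}\ \sum_{w_1,\ldots,w_n\geq0}
(-1)^nI(w_1,\ldots,w_n;\tau)\,y_{w_n}\cdots y_{w_1}=1-y+\cdots
$$
satisfies
\begin{equation}\label{system:Lie}
\kappa\,\partial_\tau\mathbf I
=\Big(\bff-\sum_{k\geq2}(k-1)G_k(\tau)\delta_{k-2}\Big)\mathbf I.
\end{equation}

Evaluation on $x$ gives $[\be,\delta_{k-2}]=0$ and
$[\bh,\delta_{k-2}]=(k-2)\delta_{k-2}$. So $\delta_{k-2}$ generates an
irreducible $\fsl_2$-module $\fe_k\simeq\on{Sym}^{k-2}(\CC x\oplus\CC y)$, in
which it corresponds to $x^{k-2}$. Let $\fu$ be the Lie algebra generated by the
$\fe_k$ with $k\geq4$. The submodule $[\fu,\fu]$ raises the degree in $y$ by at
least two, so it does not contain $\delta_{k-2}$. Therefore
\begin{equation}\label{dec:u}
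\fu=\bigoplus_{k\geq4}\fe_k\oplus[\fu,\fu].
\end{equation}

From now on we fix an even integer $D\geq2$, and \emph{we replace $\fu$ by its
quotient by the elements of degree $>D$}. We put
$$
\nu_D:=\dim[\fu,\fu],\qquad U:=\exp\fu,\qquad \GG:=\PSL_2(\CC)\ltimes U,
\qquad \fg:=\on{Lie}\GG.
$$
Here $\SL(\CC x\oplus\CC y)$ is identified with $\SL_2(\CC)$ by means of the basis
$(y/\kappa,x)$. The element $-1$ acts trivially on $\fu$, since all degrees are even.

\subsection{A fundamental solution}

Put $\varepsilon_k(\tau):=\Ad(e^{-\tau\bff/\kappa})\delta_{k-2}\in\fe_k$. This
element corresponds to $(x+\tau y/\kappa)^{k-2}$. Hence
$\Ad(g)\varepsilon_k(\tau)=(c\tau+d)^{k-2}\varepsilon_k(g\tau)$ for
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\mathbb R)$.
Define $u:\HH\to U$ by
$$
u'u^{-1}=-\frac1\kappa\sum_{4\leq k\leq D}(k-1)G_k(\tau)\varepsilon_k(\tau),
\qquad u(i)=1.
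$$
Write $(G_k|g)(\tau):=(c\tau+d)^{-k}G_k(g\tau)$. Then the function
$u_g(\tau):=g^{-1}u(g\tau)g$ satisfies
\begin{equation}\label{eq:ug}
u_g'u_g^{-1}=-\frac1\kappa\sum_{4\leq k\leq D}(k-1)(G_k|g)(\tau)\varepsilon_k(\tau).
\end{equation}

The following lemma is a version over $\CC$ of a result of \cite{LMS}.

\begin{lemma}\label{lem:dict}
The $\CC$-algebra $\cA_D[\tau]$ is generated by $\tau$, $\log\Delta$ and the
coordinates of $\log u(\tau)$.
\end{lemma}

\begin{proof}
We work modulo words in $x,y$ of degree $>D+1$. Put
$\xi(\tau):=\log u(\tau)+\frac1{12}\log\Delta(\tau)\,\delta_0$. The operator
$e^{\tau\bff/\kappa}e^{\xi(\tau)}$ is a fundamental solution of
(\ref{system:Lie}). Hence
\begin{equation}\label{I=uC}
\mathbf I(\tau)=e^{\tau\bff/\kappa}e^{\xi(\tau)}\,\mathbf C
\end{equation}
for a constant series $\mathbf C=1-y+\cdots$. This gives one inclusion.

Let $\xi_d$ be the component of $\xi$ of degree $d$. The component of degree
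$d+1$ of $e^{\xi}\mathbf C$ is $-\xi_d(y)$, plus a polynomial in the $\xi_{d'}$
with $d'<d$. The map $\xi_d\mapsto\xi_d(y)$ is injective. By induction, $\xi_d$
is therefore a polynomial function of $e^{-\tau\bff/\kappa}\mathbf I(\tau)$.
\end{proof}

We denote by $v_1(\tau),\ldots,v_{\nu_D}(\tau)$ the coordinates, in some basis,
of the component of $\log u(\tau)$ in $[\fu,\fu]$ for the decomposition (\ref{dec:u}).

\section{Hecke relations}

We first identify the functions $E_{w,n}$ with Eichler integrals (Section 2.1).
We then determine the linear relations between their translates (Section 2.2),
and show that products of translates satisfy none (Section 2.3).

\subsection{Eichler integrals}

That $I(0,\ldots,0,w;\tau)$ is essentially an Eichler integral is known from
\cite{BMS}. We need the following form of this fact.

\begin{lemma}\label{lem:E}
The function $E_{w,n}$ satisfies (\ref{hecke}), and its $n$-th derivative is a
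nonzero multiple of $G_{w+n}-2\zeta(w+n)$. Moreover
$$
\cA_D[\tau]=\CC\big[\tau,\ E_{w,n}\ (w+n\leq D),\ v_1,\ldots,v_{\nu_D}\big].
$$
\end{lemma}

\begin{proof}
By (\ref{def:E}), $E_{w,n}$ is the integral of $g^{(w)}(z,\tau)B_n(z)/n!$ over
$[0,1]$, where $B_n(z)$ is the Bernoulli polynomial. The regularization only
affects the term $\pi\cot\pi z$ of $g^{(1)}$, which does not depend on $\tau$.
From (\ref{kronecker}) and the expansion
$B_n(z)/n!=-2\sum_{m\geq1}(2\pi m)^{-n}\cos(2\pi mz-n\pi/2)$ we get
\begin{equation}\label{q:E}
E_{w,n}=c_{w,n}+(-1)^{(w+n)/2}\,\frac{2(2\pi)^{w-n}}{(w-1)!}
\sum_{m,m'\geq1}\frac{m'^{\,w-1}}{m^n}\,q^{mm'},
\end{equation}
where $c_{w,n}$ is a constant which vanishes if $w\geq2$. The double sum satisfies
(\ref{hecke}), because its Dirichlet series is $\zeta(s-w+1)\zeta(s+n)$. If
$w=1$, constants also satisfy (\ref{hecke}). The statement on the derivative
follows from (\ref{q:E}) as well.

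The coordinates of $\log u$ in $\fe_k$ are, up to nonzero factors, primitives
of $\tau^sG_k$ for $0\leq s\leq k-2$. For $k=2$ the same role is played by
$\log\Delta$. By Cauchy's formula for repeated integration, these primitives
and $1$ span the same $\CC[\tau]$-module as $1$ and the $E_{k-n,n}$,
$1\leq n\leq k-1$. Now apply Lemma \ref{lem:dict}.
\end{proof}

\subsection{Linear relations between translates}

Let $\cR$ be the set of maps $\gamma:\tau\mapsto a\tau+b$ with $a\in\QQ_{>0}$ and
$b\in\QQ\cap[0,1)$. It is a system of representatives of
$\PSL_2(\ZZ)\backslash\on{PGL}_2^+(\QQ)$. We view it inside $\PSL_2(\mathbb R)$,
so that $(G_k|\gamma)(\tau)=a^{k/2}G_k(a\tau+b)$. For a finite set
$\Sigma\subset\cR$, put
$$
r_k(\Sigma):=\dim\on{span}_\CC\{G_k|\gamma:\gamma\in\Sigma\}.
$$

The \emph{$p$-neighbours} of $\gamma$ are the maps $p\gamma$ and $(\gamma+s)/p$,
$0\leq s<p$, with constant terms reduced modulo $1$. The \emph{Hecke elements} of
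weight $k$ are the formal sums
$$
\sum_{\gamma'\text{ a $p$-neighbour of }\gamma}[\gamma']
-(p^{k/2}+p^{1-k/2})[\gamma]\qquad(\gamma\in\cR,\ p\text{ prime}).
$$
The next statement belongs to the classical theory of the Poisson transform on
a tree. We include a proof.

\begin{proposition}\label{prop:linear}
Let $\mu=\sum\mu(\gamma)[\gamma]$ be a finite sum. If $\mu$ is a linear
combination of Hecke elements of weight $k$, then $\sum\mu(\gamma)G_k|\gamma=0$.
Conversely, if $\sum\mu(\gamma)G_k|\gamma$ is constant, then $\mu$ is such a
combination.
\end{proposition}

\begin{proof}
The first assertion says that $G_k$ is a Hecke eigenform. We prove the second.
Let $\tau$ tend vertically to $t\in\QQ$. The transformation law of $G_k$ gives,
for $k=2$ as well,
\begin{equation}\label{cusp}
(\tau-t)^k(G_k|\gamma)(\tau)\longrightarrow2\zeta(k)\,a^{-k/2}\on{den}(at+b)^{-k},
\end{equation}
where $\on{den}$ denotes the denominator.

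For a disc $B\subset\QQ_p$ with centre $c$ and radius $\varrho\in p^\ZZ$, put
$$
f_B(t):=\varrho^{k/2}\max(\varrho,|t-c|_p)^{-k}\qquad(t\in\QQ_p).
$$
Each disc has one parent, of radius $p\varrho$, and $p$ children, of radius
$\varrho/p$. Attach to $\gamma$ the discs $B_p=\{t\in\QQ_p:at+b\in\ZZ_p\}$. By
the Chinese remainder theorem, this identifies $\cR$ with the set of families
$(B_p)_p$ such that $B_p=\ZZ_p$ for almost all $p$. The $p$-neighbours of
$\gamma$ are obtained by replacing $B_p$ by its parent or by a child. The limit
(\ref{cusp}) equals $2\zeta(k)\prod_pf_{B_p}(t)$.

Let $P$ be a finite set of primes outside which $B_p=\ZZ_p$ on the support of
$\mu$. Since $\QQ$ is dense in $\prod_{p\in P}\QQ_p$, the hypothesis implies that
$\mu$ is killed by the tensor product, over $p\in P$, of the linear maps
$[B]\mapsto f_B$. The kernel of a tensor product of linear maps is the sum of the
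subspaces obtained from the kernels of the factors. It therefore suffices to
treat one prime. We must show that the kernel of $[B]\mapsto f_B$ is spanned by
the elements
$$
T_B:=[\text{parent of }B]+\sum_{B'\text{ a child of }B}[B']-(p^{k/2}+p^{1-k/2})[B].
$$
They do lie in the kernel, as one checks separately for $t\in B$ and $t\notin B$.

Let $\mu$ be in this kernel. Choose a disc $B_0$ such that each disc in the
support of $\mu$ is contained in $B_0$ or is the parent of $B_0$. Suppose that
the smallest radius $\varrho$ in the support is less than that of $B_0$. Let $B$
be the parent of a disc of radius $\varrho$ in the support. A disc in the support
which is not a child of $B$ contains $B$ or is disjoint from it, so its function
is constant on $B$. On a child $B'$ of $B$, the children of $B$ contribute
$$
\varrho^{-k/2}\Big((1-p^{-k})\mu(B')+p^{-k}\sum_{B''\text{ a child of }B}\mu(B'')\Big).
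$$
Hence $\mu$ takes the same value on all children of $B$. Subtracting a multiple
of $T_B$ removes them from the support, and otherwise changes $\mu$ only at $B$
and its parent. After finitely many steps, $\mu$ is supported on $B_0$ and its
parent $B_1$. As $f_{B_1}$ is constant on $B_1$ and $f_{B_0}$ is not, we then
have $\mu=0$.
\end{proof}

\begin{corollary}\label{cor:linear}
The linear relations between the functions $E_{w,n}(\gamma\tau)$,
$\gamma\in\cR$, are spanned by the relations (\ref{hecke}) with $\tau$ replaced
by the $\gamma\tau$. The functions with $\gamma\in\Sigma$ span a space of
dimension $r_{w+n}(\Sigma)$.
\end{corollary}

\begin{proof}
Differentiate a relation $n$ times. This multiplies its coefficients by nonzero
factors and gives a constant combination of the $G_{w+n}|\gamma$. The relations
(\ref{hecke}) are sent in this way to nonzero multiples of the Hecke elements.
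\end{proof}

\subsection{Products of translates}

\begin{lemma}\label{lem:bilinear}
Let $d\geq2$. Let $f_1,\ldots,f_d$ be power series in $q$, convergent for
$|q|<1$, whose coefficients of $q^n$ are nonzero for all $n\geq1$. Then the
functions $f_1(\gamma\tau_1)\cdots f_d(\gamma\tau_d)$ on $\HH^d$, for
$\gamma\in\cR$, are linearly independent.
\end{lemma}

\begin{proof}
Giving general values to $\tau_3,\ldots,\tau_d$, we may assume that $d=2$.
Consider a nontrivial relation
$\sum\mu(a,b)f_1(a\tau_1+b)f_2(a\tau_2+b)=0$, and let $a$ be the smallest slope in
the support of $\mu$. Only terms of slope $a$ contribute to the coefficient of
$e^{\kappa a\tau_2}$. So the coefficient of $e^{\kappa a(n\tau_1+\tau_2)}$ gives
$\sum_b\mu(a,b)e^{\kappa(n+1)b}=0$ for all $n\geq1$. The numbers $e^{\kappa b}$
are distinct. Hence all the $\mu(a,b)$ vanish, a contradiction.
\end{proof}

\section{Monodromy of the system at several arguments}

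We rewrite the system with $j$ as variable (Section 3.1), describe the Lie
algebra attached to a set of isogenous arguments (Section 3.2), and compute the
monodromy (Section 3.3).

\subsection{The system on the $j$-line}

A dot denotes $d/dj$. Where $j(\tau)\neq0,1728$, put
$\lambda:=\dot\tau/\kappa$, $\beta:=\ddot\tau/(2\dot\tau)$ and
$$
P(\tau):=e^{-\beta\be}\,\lambda^{\bh/2}\,e^{\tau\bff/\kappa}\in\PSL_2(\CC),
\qquad Y(\tau):=P(\tau)u(\tau)\in\GG.
$$
The coordinates of $P$ lie in $\CC(\tau,G_2,G_4,G_6)$.

\begin{lemma}\label{lem:j}
There is an element $A\in\fg\otimes\CC(j)$, regular on $\CC\smallsetminus\{0,1728\}$,
such that $\dot Y=A(j)Y$. For $g\in\SL_2(\ZZ)$, one has $P(g\tau)=P(\tau)g^{-1}$,
and $Y(\tau)^{-1}Y(g\tau)$ is constant.
\end{lemma}

\begin{proof}
We have $\dot\lambda/\lambda=2\beta$. So
$Y_1:=\lambda^{\bh/2}e^{\tau\bff/\kappa}u$ satisfies
$$
\dot Y_1Y_1^{-1}=\beta\bh+\bff-\sum_{4\leq k\leq D}(k-1)\lambda^{k/2}G_k\delta_{k-2}.
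$$
The operator $\Ad(e^{-\beta\be})$ sends $\bh$ to $\bh+2\beta\be$ and $\bff$ to
$\bff-\beta\bh-\beta^2\be$, and it fixes $\delta_{k-2}$. Therefore
$$
\dot YY^{-1}=\bff+(\beta^2-\dot\beta)\be
-\sum_{4\leq k\leq D}(k-1)\lambda^{k/2}G_k\delta_{k-2}.
$$
Here $2(\dot\beta-\beta^2)$ is the Schwarzian derivative of $\tau$ with respect
to $j$, and $\lambda^{k/2}G_k$ is a modular function. Both are rational in $j$.

The functions $Y(g\tau)$ and $Y(\tau)$ solve the same equation, so they differ by
a constant right factor. The same then holds for $P(g\tau)g$ and $P(\tau)$. Both
send the line $\CC(x+\tau y/\kappa)$ to $\CC x$. So their constant ratio fixes
all these lines, and it is trivial.
\end{proof}

\subsection{The Lie algebra $\fl(\Sigma)$}

Let $\Sigma\subset\cR$ be finite. Let $V_k\subset\CC^\Sigma$ be the span of the
vectors $((G_k|\gamma)(\tau))_{\gamma\in\Sigma}$, $\tau\in\HH$. Its dimension is
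$r_k(\Sigma)$. Let $\fl(\Sigma)$ be the Lie subalgebra of
$\fu^\Sigma=\fu\otimes\CC^\Sigma$ generated by the $\fe_k\otimes V_k$,
$4\leq k\leq D$. By (\ref{eq:ug}),
\begin{equation}\label{utilde}
\tilde u(\tau):=\big(u_\gamma(\tau)u_\gamma(i)^{-1}\big)_{\gamma\in\Sigma}
\in\exp\fl(\Sigma).
\end{equation}

\begin{proposition}\label{prop:l}
One has $[\fl(\Sigma),\fl(\Sigma)]=[\fu,\fu]^\Sigma$ and
$$
\fl(\Sigma)=\bigoplus_{4\leq k\leq D}(\fe_k\otimes V_k)\oplus[\fu,\fu]^\Sigma.
$$
The Lie algebra $\fsl_2\ltimes\fl(\Sigma)$ is perfect, and its dimension is
\begin{equation}\label{Theta}
\Theta_D(\Sigma):=3+\nu_D|\Sigma|+\sum_{4\leq k\leq D}(k-1)\,r_k(\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
For $d\geq2$, the iterated brackets of
$\fe_{k_1}\otimes V_{k_1},\ldots,\fe_{k_d}\otimes V_{k_d}$ span
$$
[\fe_{k_1},[\ldots,\fe_{k_d}]]\otimes V_{k_1}\cdots V_{k_d},
$$
where $V_{k_1}\cdots V_{k_d}$ is the span of the products in the algebra
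$\CC^\Sigma$. By Lemma \ref{lem:bilinear}, no nonzero linear form vanishes on this
span, so it equals $\CC^\Sigma$. Together with (\ref{dec:u}), this gives the two
formulas. Finally, $\fl(\Sigma)$ is generated by nontrivial irreducible
$\fsl_2$-modules, so $\fsl_2\ltimes\fl(\Sigma)$ is perfect.
\end{proof}

\subsection{Computation of the monodromy}\label{sec:mon}

Let $\Sigma_1,\ldots,\Sigma_c$ be finite nonempty subsets of $\cR$. Choose a
principal congruence subgroup $\Gamma$ of level $\geq3$ such that
$\gamma\Gamma\gamma^{-1}\subset\SL_2(\ZZ)$ for all $\gamma$ in these sets. The
functions $j_\gamma(\tau):=j(\gamma\tau)$ are then defined on
$\Gamma\backslash\HH$. Let $\cY$ be the curve obtained from $\Gamma\backslash\HH$
by removing the points where one of them equals $0$ or $1728$.

\begin{proposition}\label{prop:mon}
Let $W$ be a smooth connected complex algebraic variety and let
$\pi_1,\ldots,\pi_c:W\to\cY$ be nonconstant morphisms. Assume that no two of the
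functions $j\circ\pi_i$ are related by a modular equation. Consider on $W$ the system
\begin{equation}\label{system:W}
dY_{i,\gamma}=A(j_\gamma\circ\pi_i)\,Y_{i,\gamma}\,d(j_\gamma\circ\pi_i)
\qquad(1\leq i\leq c,\ \gamma\in\Sigma_i)
\end{equation}
with values in $\prod_i\GG^{\Sigma_i}$. The Lie algebra $\fm$ of the Zariski
closure of its monodromy group is isomorphic to
$\bigoplus_i\big(\fsl_2\ltimes\fl(\Sigma_i)\big)$.
\end{proposition}

\begin{proof}
\emph{The case $c=1$.} Write $\fl=\fl(\Sigma_1)$. As $W\to\cY$ is dominant, the
fundamental group of $W$ maps onto a subgroup $\Gamma'$ of finite index in
$\Gamma$. By Lemma \ref{lem:j}, the monodromy of the solution $Y(\gamma\tau)$
along $g\in\Gamma'$ is
$$
Y(\gamma\tau)^{-1}Y(\gamma g\tau)
=\gamma\,u_\gamma(\tau)^{-1}g^{-1}u_\gamma(g\tau)\,\gamma^{-1}.
$$
Set $\tau=i$. After a constant conjugation, the monodromy becomes
$$
g\longmapsto g^{-1}\tilde u(gi)\in\PSL_2(\CC)\ltimes\exp\fl,
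$$
where $\PSL_2(\CC)$ is embedded diagonally. Shrinking $\Gamma'$, we may assume
that its Zariski closure $M$ is connected. The group $M$ maps onto $\PSL_2(\CC)$.
So the image of $\fm\cap\fl$ in $\fl/[\fl,\fl]=\bigoplus_k\fe_k\otimes V_k$ is an
$\fsl_2$-submodule.

Suppose that this submodule is proper. The $\fe_k$ are irreducible and pairwise
nonisomorphic, so it is killed by a map $\fl\to\fe_k$ coming from a nonzero linear
form on some $V_k$. This form defines a nonzero modular form
$f=\sum\mu(\gamma)G_k|\gamma$. The image of $M$ in $\PSL_2(\CC)\ltimes\fe_k$ is a
Levi subgroup, hence conjugate to $\PSL_2(\CC)$. This means that the cocycle
$g\mapsto\int_i^{gi}f(\tau)\varepsilon_k(\tau)\,d\tau$ is a coboundary on
$\Gamma'$. But by the Eichler--Shimura theorem, this construction embeds the space
of modular forms of weight $k$ for $\Gamma'$ in $H^1(\Gamma',\on{Sym}^{k-2}\CC^2)$.
This is a contradiction. So $\fm\cap\fl$ maps onto $\fl/[\fl,\fl]$. As $\fl$ is
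nilpotent, $\fm=\fsl_2\ltimes\fl$.

\emph{The semisimple part.} Put $\fm_i:=\fsl_2\ltimes\fl(\Sigma_i)$. By the first
case, we may view $\fm$ as a subalgebra of $\bigoplus\fm_i$ which maps onto each
factor. We claim that it maps onto $\fsl_2^{\,c}$. By Goursat's lemma for simple
Lie algebras, it suffices to prove this for each pair $i\neq i'$. If it fails for
a pair, the image of $\fm$ in $\fsl_2\oplus\fsl_2$ is the graph of an inner
automorphism.

Let $\mathcal H_i$ be the first rational homology of the family of elliptic
curves on $W$ defined by $\pi_i$. On a finite \'etale cover of $W$, the local
systems $\mathcal H_i\otimes\CC$ and $\mathcal H_{i'}\otimes\CC$ are then
irreducible and isomorphic. So the invariants of
$\on{Hom}(\mathcal H_i,\mathcal H_{i'})$ form a line. By the theorem of the fixed
part (\cite[4.1.2]{De}), this line is a Hodge substructure. It has weight $0$,
hence type $(0,0)$. The two families are therefore isogenous, which contradicts
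the assumption on the $j\circ\pi_i$.

\emph{Conclusion.} Let $\bigoplus\mathfrak s_i$ be a Levi subalgebra of $\fm$
lifting $\fsl_2^{\,c}$. For $i'\neq i$, the projection of $\mathfrak s_i$ to
$\fm_{i'}$ lies in the nilpotent algebra $\fl(\Sigma_{i'})$, so it vanishes. Thus
$\mathfrak s_i\subset\fm\cap\fm_i$. Now $\fm\cap\fm_i$ is an ideal of $\fm_i$,
since $\fm$ maps onto $\fm_i$. The quotient by this ideal is nilpotent. It is also
perfect, by Proposition \ref{prop:l}, and hence zero. So $\fm$ contains each $\fm_i$.
\end{proof}

\section{A lower bound for transcendence degrees}

In this section we pass from monodromy to transcendence, following \cite{Ax,BCFN}.

Let $S$ be a connected open subset of some $\CC^d$, and let $\cM$ be its field of
meromorphic functions. A \emph{differential subfield} of $\cM$ is a subfield which
contains $\CC$ and is stable under the partial derivatives. An \emph{argument} is a
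nonconstant holomorphic map $S\to\HH$. Two arguments $\tau,\tau'$ are
\emph{isogenous} if $\tau'=g\tau$ for some $g\in\on{GL}_2^+(\QQ)$. As this group is
countable, they are isogenous if and only if $j(\tau)$ and $j(\tau')$ are related
by a modular equation.

\begin{proposition}\label{prop:Ax}
Let $K\subset\cM$ be a differential subfield. Let $\tau_1,\ldots,\tau_c$ be
pairwise nonisogenous arguments such that each $j(\tau_i)$ is transcendental over
$K$, and let $\Sigma_1,\ldots,\Sigma_c\subset\cR$ be finite and nonempty. Let
$z_1,\ldots,z_l$ be holomorphic functions on $S$. Let $\rho$ be the rank of the
multiplicative group generated by the $e^{z_a}$, modulo the elements algebraic over $K$.

Let $F\subset\cM$ be a field which contains $K$, the $z_a$, the $e^{z_a}$, and, for
$\gamma\in\Sigma_i$, the function $j(\gamma\tau_i)$ and the coordinates of
$Y(\gamma\tau_i)$. Then
$$
\trdeg_KF\geq\rho+\sum_i\Theta_D(\Sigma_i).
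$$
If $K=\CC$, one may add to the right side the generic rank $r$ of the Jacobian
matrix of $(\tau_1,\ldots,\tau_c,z_1,\ldots,z_l)$.
\end{proposition}

The proof occupies the rest of the section. We use K\"ahler differentials. Recall
that the $\cM$-span of $dF$ in $\Omega_{\cM/K}$ has dimension $\trdeg_KF$.

\subsection{A Maurer--Cartan form}

Put $Y_{i,\gamma}:=Y(\gamma\tau_i)\in\GG(F)$ and $j_{i,\gamma}:=j(\gamma\tau_i)$. Define
$$
\omega_{i,\gamma}:=Y_{i,\gamma}^{-1}\big(dY_{i,\gamma}
-A(j_{i,\gamma})Y_{i,\gamma}\,dj_{i,\gamma}\big),
\qquad \theta_a:=dz_a-\frac{d(e^{z_a})}{e^{z_a}}.
$$
Together they form an element $\omega$ of $\Omega_{F/\CC}\otimes(\fg'\oplus\CC^l)$,
where $\fg':=\bigoplus_i\fg^{\Sigma_i}$. Each $\omega_{i,\gamma}$ is a gauge
transform of a connection form in one variable, and each $\theta_a$ is closed. Hence
\begin{equation}\label{MC}
d\omega+\tfrac12[\omega,\omega]=0.
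\end{equation}
Let $\fh\subset\fg'\oplus\CC^l$ be the smallest complex subspace such that the
image $\bar\omega$ of $\omega$ over $K$ lies in $\Omega_{\cM/K}\otimes\fh$.

\begin{lemma}\label{lem:h}
The space $\fh$ is a Lie subalgebra, and $\trdeg_KF\geq\dim\fh$. If $K=\CC$, then
$\trdeg_\CC F\geq\dim\fh+r$.
\end{lemma}

\begin{proof}
Let $\partial$ be one of the partial derivatives. The contraction
$\iota_\partial\omega$ vanishes, by Lemma \ref{lem:j}. By (\ref{MC}) and Cartan's
formula, the Lie derivative $L_\partial\omega$ vanishes too. Since
$\partial K\subset K$, the operator $L_\partial$ acts on $\Omega_{\cM/K}$.

Write $\bar\omega=\sum\omega_\alpha\otimes X_\alpha$, where $(X_\alpha)$ is a basis
of $\fh$. The $\omega_\alpha$ are linearly independent over $\CC$, by minimality of
$\fh$. They are then independent over $\cM$. Indeed, take a shortest relation, with
one coefficient equal to $1$. Applying the $L_\partial$ shows that all its
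coefficients are constant.

This proves the first inequality. It also shows that the
$\omega_\alpha\wedge\omega_{\alpha'}$, $\alpha<\alpha'$, are independent, so that
(\ref{MC}) gives $[X_\alpha,X_{\alpha'}]\in\fh$. If $K=\CC$, contraction with the
partial derivatives maps the span of $dF$ to $\cM^d$. This map has rank at least
$r$ and kills the $\omega_\alpha$, which proves the second inequality.
\end{proof}

\subsection{The dimension of $\fh$}

The projection $\fh\to\CC^l$ kills $[\fh,\fh]$. Proposition \ref{prop:Ax} therefore
follows from Lemma \ref{lem:h} and the next two lemmas.

\begin{lemma}
The image of $\fh$ in $\CC^l$ has dimension at least $\rho$.
\end{lemma}

\begin{proof}
This dimension is that of the $\CC$-span of the $\theta_a$ in $\Omega_{\cM/K}$. We
use the following lemma of Ax (\cite{Ax}; see \cite[Proposition 4]{Ro}). If
$c_1,\ldots,c_n\in K$ are linearly independent over $\QQ$ and
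$\sum c_s\,df_s/f_s$ is exact in $\Omega_{\cM/K}$, then each $f_s$ is algebraic over $K$.

Choose $\rho$ of the $e^{z_a}$ which are multiplicatively independent modulo
elements algebraic over $K$. Consider a $\CC$-linear relation between the
corresponding $\theta_a$. Express its coefficients as integral combinations of
$\QQ$-independent numbers $c_s$. By Ax's lemma, all the integers which occur are zero.
\end{proof}

\begin{lemma}
One has $\dim[\fh,\fh]\geq\sum_i\Theta_D(\Sigma_i)$.
\end{lemma}

\begin{proof}
Let $\fh'$ be the image of $\fh$ in $\fg'$, and put $\omega':=(\omega_{i,\gamma})$.
Modulo $\fh'$, the components of $\omega'$ vanish in $\Omega_{\cM/K}$. Hence they
vanish in $\Omega_{\cM/K_1}$, for some subfield $K_1\subset K$ finitely generated
over $\CC$. Take $\cY$ as in Section \ref{sec:mon}. Let $F_1$ be generated over
$K_1$ by the coordinates of the $Y_{i,\gamma}$ and by the rational functions on
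$\cY$ evaluated at the $\tau_i$. The map $\Omega_{F_1/K_1}\to\Omega_{\cM/K_1}$ is
injective, so $\omega'$ is $\fh'$-valued in $\Omega_{F_1/K_1}$.

Realize $F_1/K_1$ by a smooth morphism $V\to B$ of smooth irreducible complex
varieties. After shrinking $V$, we have morphisms $\pi_i:V\to\cY$ and
$Y_{i,\gamma}:V\to\GG$, and $\omega'$ is $\fh'$-valued on the fibres. As $j(\tau_i)$
is transcendental over $K_1$, we may also assume that the relative differentials of
the $j\circ\pi_i$ vanish nowhere. The modular equations between two of the
$j\circ\pi_i$ define countably many proper subvarieties of $V$. Choose a point
outside their union, and let $W$ be the connected component of the fibre through
it. Proposition \ref{prop:mon} applies to $W$.

Let $\hat Y$ be a solution of (\ref{system:W}) on the universal cover of $W$, and put
$\phi:=\hat Y^{-1}\cdot(Y_{i,\gamma})$. Then $\phi^{-1}d\phi=\omega'$. So $\phi$ takes
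its values in one coset $\phi_0H$, where $H$ is the connected analytic subgroup with
Lie algebra $\fh'$. The $Y_{i,\gamma}$ are single-valued, so the monodromy group of
$\hat Y$ lies in $\phi_0H\phi_0^{-1}$. Hence the Lie algebra $\fh''$ of the Zariski
closure of $H$ contains a conjugate of $\fm$. By a theorem of Chevalley
(\cite[7.9]{Bo}), $[\fh'',\fh'']=[\fh',\fh']$. Since $\fm$ is perfect of dimension
$\sum\Theta_D(\Sigma_i)$, and $[\fh,\fh]$ maps onto $[\fh',\fh']$, the lemma follows.
\end{proof}

\section{Functional equations and the Ax--Schanuel inequality}

We now return to elliptic multiple zeta values. We determine their relations
(Section 5.1), draw consequences for a single function (Section 5.2), and prove the
Ax--Schanuel inequality (Section 5.3).

\subsection{The ideal of relations}

\begin{theorem}\label{thm:relations}
Let $K\subset\cM$ be a differential subfield. Let $\tau_1,\ldots,\tau_c\in K$ be
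pairwise nonisogenous arguments such that each $j(\tau_i)$ is transcendental over $K$.
Let $L$ be the field generated over $K$ by all the $G_k(\gamma\tau_i)$, $\gamma\in\cR$.
Consider the morphism of $L$-algebras
\begin{equation}\label{evaluation}
L\otimes_\CC\bigotimes_{1\leq i\leq c,\ \gamma\in\cR}\cA\longrightarrow\cM
\end{equation}
which evaluates the factor of index $(i,\gamma)$ at $\gamma\tau_i$. Its kernel is the
ideal generated by the Hecke relations (\ref{hecke}), with $\tau$ replaced by the
$\gamma\tau_i$.

More precisely, fix $D$ and finite nonempty sets $\Sigma_i\subset\cR$. For each $i$ and
each $(w,n)$ with $w+n\leq D$, choose a basis of the $\CC$-span of the
$E_{w,n}(\gamma\tau_i)$, $\gamma\in\Sigma_i$. These bases and the functions
$v_s(\gamma\tau_i)$, for $\gamma\in\Sigma_i$ and $1\leq s\leq\nu_D$, together form a
family which is algebraically independent over $L$.
\end{theorem}

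\begin{proof}
Apply Proposition \ref{prop:Ax} with $D=2$, $l=0$ and all $\Sigma_i$ reduced to the
identity. It shows that the $3c$ functions $G_2(\tau_i),G_4(\tau_i),G_6(\tau_i)$ are
algebraically independent over $K$. The field $L$ is algebraic over the field which
they generate over $K$. So $\trdeg_KL=3c$.

Next, put $\varphi_i=\prod_{\gamma\in\Sigma_i}\Delta(\gamma\tau_i)^{n_{i,\gamma}}$ with
$n_{i,\gamma}\in\ZZ$, and suppose that $\prod_i\varphi_i$ is algebraic over $K$. Each
$\varphi_i$ is algebraic over $\CC(G_4(\tau_i),G_6(\tau_i))$. By the independence just
proved, each $\varphi_i$ is constant. Its logarithmic derivative gives
$\sum_\gamma n_{i,\gamma}G_2|\gamma=0$. Hence the $\Delta(\gamma\tau_i)$ generate a group
of rank at least $\sum_ir_2(\Sigma_i)$ modulo elements algebraic over $K$.

Let $F$ be generated over $L$ by the $f(\gamma\tau_i)$, for $f\in\cA_D$ and
$\gamma\in\Sigma_i$. By Lemma \ref{lem:dict}, Proposition \ref{prop:Ax} applies to $F$,
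with the $\log\Delta(\gamma\tau_i)$ as functions $z_a$. Subtracting $3c$, we obtain
$$
\trdeg_LF\geq\sum_i\Big(\nu_D|\Sigma_i|+\sum_{2\leq k\leq D}(k-1)r_k(\Sigma_i)\Big).
$$
By Corollary \ref{cor:linear}, the right side is the cardinality of the family in the
statement. By Lemma \ref{lem:E}, this family generates $F$ over $L$. It is therefore
algebraically independent.

In particular, taking $K=\CC(\tau)$, we see that $\cA_D[\tau]$ is a polynomial ring in
$\tau$, the $E_{w,n}$ and the $v_s$. It equals $\CC[\tau]\otimes\cA_D$, since the
elements of $\cA_D$ are periodic. Extend scalars along the maps $\CC[\tau]\to L$,
$\tau\mapsto\gamma\tau_i$. We find that $L\otimes\bigotimes_{i,\,\gamma\in\Sigma_i}\cA_D$
is a polynomial ring over $L$, with one copy of the $E_{w,n}$ and $v_s$ for each
$(i,\gamma)$. By the independence statement, the kernel of (\ref{evaluation}) on this
ring is generated by the $\CC$-linear relations between the $E_{w,n}(\gamma\tau_i)$ for
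fixed $i,w,n$. These are combinations of Hecke relations, by Corollary \ref{cor:linear}.
It remains to let $D$ and the $\Sigma_i$ grow.
\end{proof}

\begin{remark}\label{rem:complete}
The theorem also covers differential equations. The field $L$ is a differential field,
and (\ref{system}) expresses every derivative of an $f(\gamma\tau_i)$, $f\in\cA$, as an
element of the image of (\ref{evaluation}). So the system (\ref{system}) reduces any
algebraic differential equation over $L$ to an element of the kernel of (\ref{evaluation}).

It covers as well any finite family of arguments in $K$ whose $j$-invariants are
transcendental over $K$. These arguments can be written $g\gamma\tau_i$, with
$g\in\SL_2(\ZZ)$, $\gamma\in\cR$ and $\tau_i$ as in the theorem. Let $(c',d')$ be the lower
row of $g$. By (\ref{eq:ug}), $u^{-1}u_g$ is constant. So Lemma \ref{lem:dict} gives the
modularity property
$$
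f(g\tau)\in\cA\big[\tau,(c'\tau+d')^{-1},\log(c'\tau+d')\big]\qquad(f\in\cA).
$$
This removes $g$, once the logarithms are adjoined to $K$. Adjoining one of them gives a
differential field of transcendence degree $\leq1$ over $K$. The function $j(\tau_i)$
remains transcendental over that field, since $j(\tau_i),j'(\tau_i),j''(\tau_i)$ are
algebraically independent over $K$. So the hypothesis of the theorem is preserved. In
particular the theorem applies to the second family of \cite{En2}, given by
$J_{x_1,\ldots,x_n}(\tau)=I_{x_1/\tau,\ldots,x_n/\tau}(-1/\tau)$.

The hypothesis on the $j(\tau_i)$ cannot be dropped, as the case $K=\cM$ shows.
\end{remark}

\subsection{Translates of one function}

Take $S=\HH$, $c=1$, $\tau_1=\tau$, and let $K$ be the field of meromorphic functions on
$\CC$. Then $j$ is transcendental over $K$. Indeed, if $Q(\tau,j(\tau))=0$ for a polynomial
$Q$ with entire coefficients, then $Q(\,\cdot\,,j(\tau_0))$ vanishes on the orbit
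$\SL_2(\ZZ)\tau_0$, which accumulates in $\CC$. This holds for all $\tau_0$, so $Q=0$. Let
$L$ be as in Theorem \ref{thm:relations}.

\begin{corollary}\label{cor:one}
Let $f\in\cA$.
\begin{itemize}
\item[(a)] If $f$ is not constant, then $f(\tau),f(2\tau),f(3\tau),\ldots$ are algebraically
independent over $L$.
\item[(b)] If $f$ is not a polynomial in $\tau$ and the $E_{w,n}$, then the $f(\gamma\tau)$,
$\gamma\in\cR$, are algebraically independent over $L$.
\item[(c)] If $f$ is not a $\CC$-linear combination of $1$ and the $E_{w,n}$, then $1$ and the
$f(\gamma\tau)$, $\gamma\in\cR$, are linearly independent over $L$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $f$ as a polynomial in $\tau$, the $E_{w,n}$ and the $v_s$.

(a) By (\ref{q:E}), the functions $E_{w,n}(a\tau)$, $a=1,2,\ldots$, are linearly independent.
So the $f(a\tau)$ are nonconstant polynomials over $L$ in disjoint sets of independent variables.

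(b) Each $f(\gamma\tau)$ involves a variable $v_s(\gamma\tau)$ which occurs in no other.

(c) By (b), we may assume that $f$ involves no $v_s$. Let $d$ be its degree in the $E_{w,n}$.
If $d\leq1$, periodicity forces its coefficients in $\CC[\tau]$ to be constant, which is
excluded. So $d\geq2$. Choose a monomial $E_{w_1,n_1}\cdots E_{w_d,n_d}$ occurring in $f$. The
polynomial ring of Theorem \ref{thm:relations} has one grading for each pair $(w,n)$. A
nontrivial linear relation therefore gives one between the translates of this monomial. By
polarization, we obtain a nontrivial linear relation between the tensors
$(E_{w_1,n_1}\circ\gamma)\otimes\cdots\otimes(E_{w_d,n_d}\circ\gamma)$. This contradicts Lemma
\ref{lem:bilinear}, in view of (\ref{q:E}).
\end{proof}

\begin{example}
The function $I(0,3;\tau)=E_{3,1}(\tau)$ satisfies (\ref{hecke}). On the other hand, part (b)
applies to $I(0,3,5;\tau)$. To see this, we use the functional realization of
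\cite[Section 4]{En2}, in which $y_{w_1}\cdots y_{w_n}$ corresponds to $\prod x_i^{w_i-1}$. There
the coefficient of $x_3^{-1}$ in $[\delta_2,\delta_4](y)$ is, up to sign, the Vandermonde
determinant of $x_1^2$, $x_2^2$ and $(x_1+x_2)^2$, that is
$$
\pm\, x_1x_2\,(2x_1^4+5x_1^3x_2-5x_1x_2^3-2x_2^4).
$$
So the word $y_5y_3y_0$ has coefficient $\pm5$ in $[\delta_2,\delta_4](y)$. By (\ref{I=uC}), the
polynomial which expresses $I(0,3,5;\tau)$ involves one of the $v_s$.
\end{example}

\subsection{The Ax--Schanuel inequality}

Let $\tau_1,\ldots,\tau_m$ be arbitrary arguments, and let $z_1,\ldots,z_l$ be holomorphic functions
on $S$. Choose representatives $t_1,\ldots,t_c$ of the isogeny classes of these arguments. Let
$\Sigma_i$ be the set of $\gamma\in\cR$ such that one of $\tau_1,\ldots,\tau_m$ lies in
$\SL_2(\ZZ)\gamma t_i$. Let $r$ be the generic rank of the Jacobian matrix of
$(\tau_1,\ldots,\tau_m,z_1,\ldots,z_l)$. Let $\rho$ be the dimension of the $\QQ$-span of the $z_a$ and
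the $\log\Delta(\tau_b)$, modulo constants.

\begin{theorem}\label{thm:AS}
Let $F$ be the field generated over $\CC$ by the functions
$$
z_a,\quad e^{z_a},\quad \tau_b,\quad G_2(\tau_b),\quad G_4(\tau_b),\quad G_6(\tau_b)
\qquad(a\leq l,\ b\leq m)
$$
and by the elliptic multiple zeta values of degree $\leq D$ at $\tau_1,\ldots,\tau_m$. Then
$$
\trdeg_\CC F\ \geq\ r+\rho+\sum_{i=1}^c\Big(3+\nu_D|\Sigma_i|
+\sum_{4\leq k\leq D}(k-1)\,r_k(\Sigma_i)\Big).
$$
Equality holds if the field $F_0:=\CC(\tau_1,\ldots,\tau_m,z_1,\ldots,z_l)$ has transcendence degree
$r$, in particular if the $\tau_b$ and $z_a$ are algebraic functions.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dict}, $F$ contains the $\log\Delta(\tau_b)$ and the coordinates of the $Y(\tau_b)$.
By Lemma \ref{lem:j}, it then contains the coordinates of $Y(\gamma t_i)$ for $\gamma\in\Sigma_i$. The
inequality is Proposition \ref{prop:Ax} for $K=\CC$, with the $\log\Delta(\tau_b)$ added to the list of
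the $z_a$.

For the equality, we bound $\trdeg_{F_0}F$ from above. The values of $G_2,G_4,G_6$ contribute at most $3$
for each isogeny class. The coordinates of the $u(\tau_b)$ in the class of $t_i$ are polynomials in those
of $\tilde u(t_i)$, because $u^{-1}u_g$ is constant for $g\in\SL_2(\ZZ)$. By (\ref{utilde}), they contribute
at most $\dim\fl(\Sigma_i)$.

It remains to adjoin the $e^{z_a}$ and the $\log\Delta(\tau_b)$. Among the $z_a$ and the
$\log\Delta(\tau_b)$, choose a basis of their $\QQ$-span modulo constants. For each of these $\rho$
functions, either the function or its exponential has already been adjoined. Once we adjoin the other one,
all remaining generators are algebraic. Hence $\trdeg_{F_0}F\leq\rho+\sum_i\Theta_D(\Sigma_i)$, as required.
\end{proof}

\end{document}
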